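\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\Hd}{\mathcal{H}^{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}

\title{A Remez Inequality on Fractal Sets\\ from the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Brudnyi's Remez type inequality for subharmonic functions on Ahlfors regular
sets is proved by one application of the maximum principle. The argument needs
no covering lemma, Riesz representation or doubling inequality, and it gives
the best constant in front of the logarithm.
\end{abstract}

\section{Introduction.}

{\bf 1.1.}
Write $\Di(x,t)$ for the open disk in $\Co$ with center $x$ and radius $t$, put
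$\Di_{s}:=\Di(0,s)$, and let $\Hd$ be the Hausdorff measure of dimension $d>0$.
The class $\cA(d,a)$ of {\em $d$-regular} sets consists of the compact sets $K$
for which
\begin{equation}\label{upper}
\Hd(K\cap\Di(w,s))\leq as^{d}\qquad (w\in K,\ 0<s\leq\diam K).
\end{equation}
If also $\diam K>0$ and $\Hd(K\cap\Di(w,s))\geq bs^{d}$ for some $b>0$ and the
same $w,s$, then $K$ is a {\em $d$-set} and we write $K\in\cA(d,a,b)$.

Fix $0<r<1$ and real numbers $M_{1},M_{2}$, and let $f$ be subharmonic in
$\Di_{1}$ with
\begin{equation}\label{m1m2}
\sup_{\Di_{1}}f\leq M_{1},\qquad \sup_{\Di_{r}}f\geq M_{2}.
\end{equation}

\begin{Th}\label{main}
Let $\omega\in\cA(d,a)$ satisfy $\omega\subset\Di(x,t)\subset\Di_{r}$ and
$\Hd(\omega)\geq\epsilon>0$. Then
\begin{equation}\label{remez}
\sup_{\Di(x,t)}f\leq\sup_{\omega}f+
c(r)(M_{1}-M_{2})\log\frac{4t(ea)^{1/d}}{\epsilon^{1/d}},
\end{equation}
where $c(r):=\bigl(\log\frac{1+r^{2}}{2r}\bigr)^{-1}$.
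\end{Th}

Since $1+\log d\leq d$, we have $e^{1/d}\leq e\,d^{-1/d}$. Hence (\ref{remez})
implies
\begin{equation}\label{brud}
\sup_{\Di(x,t)}f\leq\sup_{\omega}f+
c(r)(M_{1}-M_{2})\log\frac{4eta^{1/d}}{r(d\epsilon)^{1/d}}.
\end{equation}
This is the main theorem of Brudnyi's paper [Br2, Theorem 1.1]. There it is
stated with an unspecified $c(r)$ and under the stronger hypothesis
$\Di(x,t/r)\subset\Di_{r}$. Our value of $c(r)$ is the least possible in both
inequalities (Proposition \ref{sharp}).

The proof in [Br2] smooths $f$, finds circles on which the smoothed functions
are bounded below, extends them to $\Co$, and passes to a limit. The limit is
written as a potential by the Riesz theorem and estimated by the Cartan--Gorin
covering lemma. A doubling inequality taken from [Br1] then carries the
estimate to small disks. Covering arguments also underlie the related estimates
of [BB], [Kh2] and the recent papers [F], [X]. See also [NSV] for analytic
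functions on subsets of an interval, and [Kh1] for bounds on integrals of
subharmonic functions by the Nevanlinna characteristic.

Our proof has none of the steps just listed. We compare $f$ with a multiple of
the Green potential of $\Hd|_{\omega}$. On $\Di_{r}$ the comparison bounds the
multiple, and on $\Di(x,t)$ it gives (\ref{remez}). The whole proof consists of
Section 2 and the first paragraph of Section 3.

The tools are classical. The comparison is that of the two-constants theorem
(see [R]). The potential of a measure with power growth is a familiar barrier
in lower bounds for harmonic measure, as in [Bo]. The integral in Lemma
\ref{log} is the standard link between Hausdorff measure and capacity, and it
is used for a Remez type estimate in [W]. Closest in spirit is the work of
Truong [T], who estimates the local growth of plurisubharmonic functions by
extremal functions and so reproves results of [Br1]. Our comparison is of the
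same kind, with an explicit potential in place of the relative extremal
function. What we add is the observation that two elementary bounds for the
Green kernel then give the full theorem, at all scales at once.

We also give a short common derivation of the two applications found in
[Br2, Theorems 1.3 and 1.4]. Put $K_{x,t}:=K\cap\Di(x,t)$, and let
$\langle g\rangle_{x,t}$ be the mean of $g$ over $K_{x,t}$ with respect to
$\Hd$.

\begin{Th}\label{appl}
Let $K\in\cA(d,a,b)$. Let $f$ be subharmonic in an open set $\Omega\supset K$
and not identically $-\infty$ on any component of $\Omega$. Then there is
$C<\infty$ such that for all $x\in K$ and $t>0$
$$
\bigl\langle|f-\langle f\rangle_{x,t}|\bigr\rangle_{x,t}\leq 2C,\qquad
\sup_{K_{x,t}}e^{f}\leq e^{C}\langle e^{f}\rangle_{x,t}.
$$
Thus $f|_{K}\in BMO(K,\Hd)$, and $e^{f}$ satisfies the reverse H\"older
inequality on $K$ with every exponent $1\leq p\leq\infty$.
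\end{Th}

\noindent{\bf 1.2.}
The covering lemma can be removed from the multidimensional results of [Br2] as
well. In $\Co^{n}$ we use the definitions above with Euclidean balls $B(x,t)$
and $B_{s}$ in place of disks. Let $F=(f_{1},\dots,f_{n})$ be holomorphic near
$\overline{B_{1/2}}$, with no zeros on $\partial B_{1/2}$ and with finitely many
zeros $\xi_{j}$ in $B_{1/2}$. Assume that each $\xi_{j}$ is {\em elliptic}: the
lowest homogeneous term in the Taylor series of $|F|^{2}$ at $\xi_{j}$ is
positive on the unit sphere. Let $k$ be the sum of the local degrees of $F$ at
these zeros. We assume $k\geq1$, as is implicit in [Br2, Theorem 1.6]; for $k=0$
the function $\log|F|$ is simply bounded.

\begin{Th}\label{multi}
There is $C=C(F)$ such that, if $\omega\in\cA(d,a)$,
$\omega\subset B(x,t)\subset B_{1/2}$ and $\Hd(\omega)\geq\epsilon>0$, then
$$
\sup_{B(x,t)}\log|F|\leq\sup_{\omega}\log|F|+
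k\log\frac{Cta^{1/d}}{(d\epsilon)^{1/d}}.
$$
The conclusions of Theorem \ref{appl} hold for $f=\log|F|$ on each $d$-set
$K\subset B_{1/2}$.
\end{Th}

\section{The Green Potential of a Regular Set.}

Let $\omega$ be as in Theorem \ref{main}. By (\ref{upper}) and compactness,
$\Hd(\omega)$ is finite. Put
$$
\nu:=\frac{\Hd|_{\omega}}{\Hd(\omega)},\qquad \ell:=(\epsilon/a)^{1/d}.
$$
Then $\nu$ is a probability measure without atoms, and
\begin{equation}\label{growth}
\nu(\Di(w,s))\leq(s/\ell)^{d}\qquad(w\in\omega,\ s>0).
\end{equation}
For $s\leq\delta:=\diam\omega$ this follows from (\ref{upper}). For larger $s$
it suffices to check that $\ell\leq\delta$. The uncountably many circles
$|\zeta-w|=\delta$, $w\in\omega$, meet pairwise in finite sets, so one of them
has $\nu$-measure zero. For its center $w$ we get
$1=\nu(\Di(w,\delta))\leq(\delta/\ell)^{d}$.

\begin{Lm}\label{log}
For every $R>0$,
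$$
\int\log^{+}\frac{R}{|z-\zeta|}\,d\nu(\zeta)\leq
\begin{cases}
(R/\ell)^{d}/d&\text{if }z\in\omega,\\
(2R/\ell)^{d}/d&\text{for arbitrary }z.
\end{cases}
$$
\end{Lm}
{\bf Proof.}
By Tonelli's theorem the integral equals $\int_{0}^{R}\nu(\Di(z,s))\,ds/s$. For
$z\in\omega$ apply (\ref{growth}). For arbitrary $z$, either $\Di(z,s)$ misses
$\omega$, or it lies in $\Di(w,2s)$ for some $w\in\omega$, and (\ref{growth})
applies again.\hfill$\Box$

\medskip
Our barrier is the Green potential
$$
U(z):=\int G(z,\zeta)\,d\nu(\zeta),\qquad
G(z,\zeta):=\log\left|\frac{1-\bar\zeta z}{z-\zeta}\right|.
$$

\begin{Lm}\label{green}
{\rm (a)} $U$ is continuous on $\overline{\Di_{1}}$, harmonic in
$\Di_{1}\setminus\omega$, and zero on $\partial\Di_{1}$.

{\rm (b)} $U\geq1/c(r)$ on $\Di_{r}$.

{\rm (c)} For $w\in\omega$ and $y\in\Di(x,t)$,
$$
U(w)-U(y)\leq L:=\log\frac{4t}{\ell}+\frac1d .
$$
\end{Lm}
Note that $L$ is the logarithm in (\ref{remez}), and that (c) with $y=w$ gives
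$L\geq0$.

\medskip\noindent
{\bf Proof.}
(a) Replace $|z-\zeta|$ by $\max\{|z-\zeta|,R\}$ in the definition of $U$. The
resulting function is continuous on $\overline{\Di_{1}}$, and by Lemma
\ref{log} it tends to $U$ uniformly as $R\to0$. The other two properties are
inherited from the kernel.

(b) We use the identity
\begin{equation}\label{id}
|1-\bar\zeta z|^{2}=|z-\zeta|^{2}+(1-|z|^{2})(1-|\zeta|^{2}).
\end{equation}
For $z,\zeta\in\Di_{r}$ it gives
$$
e^{2G(z,\zeta)}\geq1+\frac{(1-r^{2})^{2}}{4r^{2}}
=\left(\frac{1+r^{2}}{2r}\right)^{2},
$$
that is, $G(z,\zeta)\geq1/c(r)$.

(c) Let $\zeta\in\omega\setminus\{w,y\}$. We have
$|1-\bar\zeta w|\leq|1-\bar\zeta y|+|y-w|$, and
$|y-\zeta|\leq|1-\bar\zeta y|$ by (\ref{id}). Therefore
$$
e^{G(w,\zeta)-G(y,\zeta)}
=\frac{|y-\zeta|}{|w-\zeta|}\cdot\frac{|1-\bar\zeta w|}{|1-\bar\zeta y|}
\leq\frac{|y-\zeta|+|y-w|}{|w-\zeta|}
\leq\frac{4t}{\ell}\cdot\frac{\ell}{|w-\zeta|}.
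$$
Take logarithms, integrate against $\nu$, and use Lemma \ref{log} with $z=w$
and $R=\ell$.\hfill$\Box$

\section{Proofs of Theorems \ref{main} and \ref{appl}.}

We use the maximum principle in the following form [R, Theorem 2.3.1]: a
subharmonic function on a bounded open set is nonpositive if its upper limit at
every boundary point is nonpositive.

\medskip\noindent
{\bf Proof of Theorem \ref{main}.}
Subtracting a constant from $f$, we may assume that $M_{1}=0$. Take any real $m$
with $\sup_{\omega}f\leq m\leq0$, and put
$$
S:=\max_{\omega}U>0,\qquad\lambda:=-m/S\geq0.
$$
By Lemma \ref{green}(a), the function $f+\lambda U$ is upper semicontinuous in
$\Di_{1}$, is subharmonic in $\Di_{1}\setminus\omega$, and has nonpositive upper
limits on $\partial\Di_{1}$. On $\omega$ it is at most $m+\lambda S=0$. The
maximum principle in $\Di_{1}\setminus\omega$ gives
\begin{equation}\label{comp}
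f\leq-\lambda U\quad\text{in }\Di_{1}.
\end{equation}
Taking the supremum over $\Di_{r}$ and using Lemma \ref{green}(b), we get
$M_{2}\leq-\lambda/c(r)$, that is, $\lambda\leq c(r)(M_{1}-M_{2})$. For
$y\in\Di(x,t)$, inequality (\ref{comp}) and Lemma \ref{green}(c) now give
$$
f(y)\leq m+\lambda\bigl(S-U(y)\bigr)\leq m+\lambda L
\leq m+c(r)(M_{1}-M_{2})L.
$$
Letting $m$ decrease to $\sup_{\omega}f$, we obtain (\ref{remez}).\hfill$\Box$

\begin{Proposition}\label{sharp}
Neither (\ref{remez}) nor (\ref{brud}) remains true if $c(r)$ is replaced by a
smaller constant, even under the hypothesis $\Di(x,t/r)\subset\Di_{r}$.
\end{Proposition}
{\bf Proof.}
Fix $0<x<r$ and $t>0$ with $\Di(x,t/r)\subset\Di_{r}$. The function
$f=-G(\cdot,x)$ satisfies (\ref{m1m2}) with $M_{1}=0$ and $M_{2}=-G(-r,x)$. For
$\epsilon<t$ take $\omega=[x,x+\epsilon]\in\cA(1,2)$. As $\epsilon\to0$ we have
$\sup_{\omega}f=\log\epsilon+O(1)$. So either inequality, with a constant $c$ in
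place of $c(r)$, gives
$$
\log(1/\epsilon)\leq c\,G(-r,x)\log(1/\epsilon)+O(1).
$$
Hence $c\geq1/G(-r,x)$, and the right side tends to $c(r)$ as
$x\to r$.\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{appl}.}
Put $s_{x,t}:=\sup_{K_{x,t}}f$. It suffices to find $C$ such that
\begin{equation}\label{mean}
\langle s_{x,t}-f\rangle_{x,t}\leq C\qquad(x\in K,\ t>0).
\end{equation}
Indeed, the first assertion then follows from the triangle inequality, and the
second from Jensen's inequality
$\exp\langle f\rangle_{x,t}\leq\langle e^{f}\rangle_{x,t}$.

Choose $0<R\leq\diam K$ and finitely many points $x_{i}\in K$ such that the
disks $\Di(x_{i},R)$ cover $K$ and $\overline{\Di(x_{i},4R)}\subset\Omega$. The
suprema of $f$ over $\Di(x_{i},4R)$ and $\Di(x_{i},2R)$ are finite. If $x\in K$
and $t\leq R$, then $\Di(x,t)\subset\Di(x_{i},2R)$ for some $i$. Compact subsets
of $K$ belong to $\cA(d,a)$. So Theorem \ref{main} with $r=1/2$, rescaled to the
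disks $\Di(x_{i},4R)$, gives a constant $A>0$, independent of $x$ and $t$, such
that
\begin{equation}\label{loc}
-\infty<\sup_{\Di(x,t)}f\leq\sup_{\omega}f+
A\log\frac{4t(ea)^{1/d}}{\Hd(\omega)^{1/d}}
\end{equation}
for every compact $\omega\subset K_{x,t}$ of positive measure. In particular,
$s_{x,t}$ is finite.

Apply (\ref{loc}) to the compact subsets of the Borel set
$E_{\tau}:=\{y\in K_{x,t}:s_{x,t}-f(y)>\tau\}$. By inner regularity of the
finite measure $\Hd|_{K}$,
$$
\Hd(E_{\tau})\leq ea(4t)^{d}e^{-\tau d/A}.
$$
Integrating over $\tau>0$ and dividing by $\Hd(K_{x,t})\geq bt^{d}$, we get
(\ref{mean}) for $t\leq R$, with the constant $4^{d}eaA/(bd)$. Hence $f$ is
integrable on each $K_{x_{i},R}$, and so on $K$. For $t>R$ the left side of
(\ref{mean}) is at most
$(bR^{d})^{-1}\int_{K}(\sup_{K}f-f)\,d\Hd<\infty$.\hfill$\Box$

\section{Several Variables.}

{\bf Proof of Theorem \ref{multi}.}
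Let $m_{j}$ be the least order of vanishing of $f_{1},\dots,f_{n}$ at $\xi_{j}$.
By ellipticity, $|F(z)|$ is comparable to $|z-\xi_{j}|^{m_{j}}$ near $\xi_{j}$.
So there is $C_{0}=C_{0}(F)$ such that, away from the zeros,
\begin{equation}\label{fact}
\Bigl|\log|F(z)|-\sum_{j}m_{j}\log|z-\xi_{j}|\Bigr|\leq C_{0}
\qquad(z\in B_{1/2}).
\end{equation}
The local degree of $F$ at $\xi_{j}$ equals
$\dim_{\Co}\mathcal{O}_{\xi_{j}}/(f_{1},\dots,f_{n})$, where
$\mathcal{O}_{\xi_{j}}$ is the ring of holomorphic germs [GH, Ch.~5, \S2]. In
coordinates centered at $\xi_{j}$, the monomials $1,z_{1},\dots,z_{1}^{m_{j}-1}$
are linearly independent in this quotient, because every element of the ideal
vanishes to order at least $m_{j}$. Thus $\sum_{j}m_{j}\leq k$.

Let $\delta:=\diam\omega$. By comparison of volumes, a maximal
$\delta$-separated subset of $\omega$ has at most $N:=3^{2n}$ points, so
$\epsilon\leq Na\delta^{d}$. Define $\nu$ as in Section 2, but now put
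$\ell:=(\epsilon/(Na))^{1/d}$. Then $\ell\leq\delta\leq2t$, and (\ref{growth})
and Lemma \ref{log} hold in $\Co^{n}$.

Let $y\in B(x,t)$ with $F(y)\neq0$. For $\zeta\in\omega\setminus\{\xi_{j}\}$,
$$
\frac{|y-\xi_{j}|}{|\zeta-\xi_{j}|}\leq1+\frac{2t}{|\zeta-\xi_{j}|}
\leq\frac{6t}{\ell}\max\left\{1,\frac{\ell/2}{|\zeta-\xi_{j}|}\right\}.
$$
Take logarithms, integrate against $\nu$, and use Lemma \ref{log} with
$z=\xi_{j}$ and $R=\ell/2$. Summing with the weights $m_{j}$ and using
(\ref{fact}), we find
$$
\log|F(y)|\leq\int\log|F|\,d\nu+2C_{0}+
k\left(\log\frac{6t}{\ell}+\frac1d\right).
$$
The integral is at most $\sup_{\omega}\log|F|$. Since $1+\log(Nd)\leq Nd$, we
have $(eN)^{1/d}\leq e^{N}d^{-1/d}$, and the stated inequality follows with
$C=6e^{N+2C_{0}}$.

For a $d$-set $K\subset B_{1/2}$ and all small $t$, this inequality gives
(\ref{loc}) for $f=\log|F|$, with $A=k$ and with $4$ replaced by a constant
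depending on $F$ and $d$. The proof of Theorem \ref{appl} from (\ref{loc})
onward then gives the last assertion.\hfill$\Box$

\end{document}
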